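\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\div}{\operatorname{div}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{A short derivation of the cubic Schr\"odinger regime\\ of the Landau-Lifshitz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Laire and Gravejat proved that smooth solutions of the Landau-Lifshitz equation with a strong easy-axis anisotropy are approximated by solutions of the focusing cubic Schr\"odinger equation, in every dimension and with an error of optimal order. We give a short proof of their theorem, under slightly weaker hypotheses. In a frame rotating around the easy axis, the anisotropy becomes a cubic term that does not depend on the small parameter. One estimate for the ordinary $H^k$-norm then replaces their hierarchy of higher-order energies.

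\medskip

\noindent {\it Keywords and phrases}. Landau-Lifshitz equation, cubic Schr\"odinger equation, singular limit, energy estimates.

\medskip

\noindent {\it 2020 Mathematics Subject Classification}. 35Q60; 35Q55; 35B25.
\end{abstract}

\section{Introduction}

In the model of Landau and Lifshitz~\cite{LL}, the magnetization $m : \R^N \times \R \to \S^2$ of an undamped ferromagnet with easy axis $e_2 = (0, 1, 0)$ evolves according to
\begin{equation}
\tag{LL}
\label{LL}
\partial_t m + m \times \Big( \Delta m - \frac{1}{\eps} (m_1 e_1 + m_3 e_3) \Big) = 0.
\end{equation}
This is the Hamiltonian flow of the energy $\frac{1}{2} \int (|\nabla m|^2 + \eps^{-1} (m_1^2 + m_3^2))$. When $\eps > 0$ is small, the anisotropy is strong and the magnetization precesses rapidly around $e_2$. The slow dynamics is carried by the function
\begin{equation}
\label{def:Psi}
\Psi_\eps := \eps^{-\frac{1}{2}} e^\frac{i t}{\eps} (m_1 + i m_3).
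\end{equation}
As long as $m_2 > 0$, we have $m_2 = (1 - \eps |\Psi_\eps|^2)^{1/2}$, and~\eqref{LL} takes the form
\begin{equation}
\tag{NLS$_\eps$}
\label{NLS}
i \partial_t \Psi_\eps + m_2 \Delta \Psi_\eps + \frac{|\Psi_\eps|^2}{1 + m_2} \Psi_\eps + \eps \div \Big( \frac{\Re(\overline{\Psi}_\eps \nabla \Psi_\eps)}{m_2} \Big) \Psi_\eps = 0.
\end{equation}
Setting $\eps = 0$ leaves the cubic Schr\"odinger equation
\begin{equation}
\tag{CS}
\label{CS}
i \partial_t \Psi + \Delta \Psi + \frac{1}{2} |\Psi|^2 \Psi = 0.
\end{equation}
This regime was found formally by Sklyanin~\cite{Sk} in dimension one. It was justified in all dimensions by de Laire and Gravejat~\cite{dLG3} (see also the survey~\cite{dL}). The purpose of this note is to simplify their proof.

As in~\cite{dLG3}, we take for granted the local Cauchy theory of~\eqref{LL} for fixed $\eps$. Let $\mathcal{E}^\ell$ be the set of maps $v : \R^N \to \S^2$ with $v_1, v_3 \in L^2$ and $\nabla v \in H^{\ell - 1}$.

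\begin{thm}[\cite{dLG2}]
\label{thm:Cauchy}
Let $\eps > 0$, let $\ell > N/2 + 1$ be an integer, and let $m^0 \in \mathcal{E}^\ell$. There exist $T_{\max} \in (0, \infty]$ and a unique solution $m$ of~\eqref{LL} on $[0, T_{\max})$, with initial datum $m^0$, such that $m \in L^\infty([0, T], \mathcal{E}^\ell)$ and $\partial_t m \in L^\infty([0, T], H^{\ell - 2})$ for all $T < T_{\max}$. If $T_{\max} < \infty$, then $\int_0^{T_{\max}} \| \nabla m(t) \|_{L^\infty}^2 \, dt = \infty$.
\end{thm}

This statement is qualitative, and gives no bound that is uniform in $\eps$. Obtaining such bounds is the difficulty of the problem.

We fix an integer $k > N/2 + 2$. A solution of~\eqref{NLS} on $[0, T]$ is understood to satisfy $\Psi_\eps \in L^\infty([0, T], H^k)$, $\partial_t \Psi_\eps \in L^\infty([0, T], H^{k - 2})$ and $\eps^{1/2} \sup |\Psi_\eps| < 1$. A solution of~\eqref{CS} is understood to lie in $\mathcal{C}^0([0, T], H^k)$. We prove the following result.

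\begin{thm}
\label{thm:main}
There is a number $A > 0$, depending only on $k$, with the following property. Let $0 < \eps < 1$, $\Psi^0 \in H^k(\R^N)$, $\Psi_\eps^0 \in H^{k + 2}(\R^N)$ and $K > 0$ satisfy
\begin{equation}
\label{hyp}
\| \Psi^0 \|_{H^k} + \| \Psi_\eps^0 \|_{H^k} \leq K, \quad \text{and} \quad A \, \eps^\frac{1}{2} K \leq 1,
\end{equation}
and set $T_\eps := 1/(A K^2)$.

\noindent $(i)$ Equations~\eqref{NLS} and~\eqref{CS} have unique solutions $\Psi_\eps$ and $\Psi$ on $[0, T_\eps]$, with respective initial data $\Psi_\eps^0$ and $\Psi^0$.

\noindent $(ii)$ For $0 \leq t \leq T_\eps$,
\begin{equation}
\label{error}
\| \Psi_\eps(t) - \Psi(t) \|_{H^{k - 2}} \leq \Big( \| \Psi_\eps^0 - \Psi^0 \|_{H^{k - 2}} + A \eps K (1 + K^3) \Big) \, e^{A K^2 t}.
\end{equation}
\end{thm}

The main theorem of~\cite{dLG3} is the special case in which $\Psi_\eps^0 \in H^{k + 3}$ and
$$K = \| \Psi^0 \|_{H^k} + \| \Psi_\eps^0 \|_{H^k} + \eps^\frac{1}{2} \| \nabla \Psi_\eps^0 \|_{\dot{H}^k} + \eps \| \Delta \Psi_\eps^0 \|_{\dot{H}^k}.$$
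The last two terms are therefore unnecessary. The order $\eps$ in~\eqref{error} is attained by solitons, as shown in the appendix of~\cite{dLG3}.

The proof in~\cite{dLG3} differentiates~\eqref{LL} in time, which gives an equation of second order in time and fourth order in space. It then estimates a family of energies involving $\partial_t m$, up to order $k + 2$, compares them with $\eps$-weighted Sobolev norms of $\Psi_\eps$, and removes extra regularity assumptions by density. We need none of these steps, and we use no result from~\cite{dLG3}. Instead, we apply the rotation in~\eqref{def:Psi} to the whole vector $m$, and we estimate the $H^k$-norm of its deviation from $e_2$ directly on the first-order equation.

The ingredients have well-known antecedents. Rotating frames are common in magnetism, and the identity $1 - m_2 = |m - e_2|^2/2$ is familiar from the study of skyrmions (see e.g.~\cite{Me}). Differentiating the constraint $|m|^2 = 1$ to avoid a loss of derivatives is a classical device, present in~\cite{SSB} and in~\cite{dLG2, dLG3}. Our Lemma~\ref{lem:exchange} is an estimate of this classical kind. It is close to the one-dimensional computations of Zhou, Guo and Tan~\cite{ZGT}, who expand derivatives of $m$ in the frame $(m, \partial_x m, m \times \partial_x m)$, and it is an extrinsic counterpart of the covariant estimates in~\cite{DW, McG}. The final comparison of $\Psi_\eps$ with $\Psi$, by consistency and Gronwall's lemma, follows the scheme of~\cite{dLG3}.

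Section~\ref{sec:strategy} states three auxiliary results and deduces Theorem~\ref{thm:main} from them. They are proved in Section~\ref{sec:details}.

\section{Strategy of the proof of Theorem~\ref{thm:main}}
\label{sec:strategy}

We write $\langle f, g \rangle_{H^s} = \sum_{|\alpha| \leq s} \int \partial^\alpha f \cdot \partial^\alpha g$. The letter $C$ denotes constants that depend only on $k$ (note that $N < 2 k$), and in particular not on $A$. Besides the Sobolev embedding, we use two standard inequalities, valid for integers $s > N/2$ (see e.g.~\cite[Chapter 13, Section 3]{Ta}). The first is
\begin{equation}
\label{product}
\| \partial^{\gamma_1} f_1 \cdots \partial^{\gamma_r} f_r \|_{L^2} \leq C_{r, s} \| f_1 \|_{H^s} \cdots \| f_r \|_{H^s} \quad \text{when } |\gamma_1| + \cdots + |\gamma_r| \leq s.
\end{equation}
It implies that $H^k$ and $H^{k - 2}$ are algebras. The second is Moser's composition estimate
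\begin{equation}
\label{composition}
\| F(f) \|_{H^s} \leq C_{s, \sigma} \| f \|_{H^s} \quad \text{when } \| f \|_{L^\infty} \leq \sigma < 1.
\end{equation}
We only need it for $F(z) := (\Re z, (1 - |z|^2)^{1/2} - 1, \Im z)$, which is smooth on the open unit disc and vanishes at $0$.

For $a \in \R^3$, set $\check{a} := a_1 + i a_3$. Given a map $m$ with values in $\S^2$, we define the rotated map $n$, also with values in $\S^2$, and its rescaled deviation $U$ from the easy axis by
$$\check{n} := e^\frac{i t}{\eps} \check{m}, \qquad n_2 := m_2, \qquad U := \eps^{-\frac{1}{2}} (n - e_2).$$
Thus $\Psi_\eps = \check{U}$. Keeping the redundant component $U_2$ makes the equations polynomial and removes the singular factor $1/\eps$.

\begin{lem}
\label{lem:frame}
Assume that $\partial_t m$, $\nabla m$ and $\nabla^2 m$ are bounded, and set $\rho := |U|^2/2$. Then~\eqref{LL} is equivalent to
\begin{equation}
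\label{eq:U}
\partial_t U + n \times \Delta U = \rho \, U \times e_2.
\end{equation}
If $m_2 > 0$, it is also equivalent to~\eqref{NLS}, and this equation can be written as
\begin{equation}
\label{consistency}
i \partial_t \Psi_\eps + \Delta \Psi_\eps + \frac{1}{2} |\Psi_\eps|^2 \Psi_\eps = \eps \mathcal{R}, \qquad \mathcal{R} := \rho \Delta \Psi_\eps - \Psi_\eps \Delta \rho - \frac{1}{2} \rho^2 \Psi_\eps.
\end{equation}
\end{lem}

The right-hand side of~\eqref{eq:U} is cubic in $U$, so the algebra property of $H^k$ controls it. The quasilinear term is handled by the next inequality, which involves neither time nor $\eps$.

\begin{lem}
\label{lem:exchange}
Let $n = e_2 + u$ take values in $\S^2$, with $u \in H^{k + 2}$ and $\| u \|_{H^k} \leq 1$. Then
$$\big| \langle n \times \Delta u, u \rangle_{H^k} \big| \leq C \| u \|_{H^k}^4.$$
\end{lem}

Hence $\| U \|_{H^k}^2$ obeys the differential inequality $y' \leq C y^2$, exactly as for~\eqref{CS}. This gives the uniform bound.

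\begin{prop}
\label{prop:bound}
Under the assumptions of Theorem~\ref{thm:main}, with $A$ large enough in terms of $k$, the solution $m$ of~\eqref{LL} with initial datum $m^0 := e_2 + F(\eps^{1/2} \Psi_\eps^0)$ exists on $[0, T_\eps]$. On this interval,
$$\| U(t) \|_{H^k} \leq C K, \quad \text{and} \quad m_2 \geq \frac{1}{2}.$$
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:bound} and Lemma~\ref{lem:frame}, the function $\Psi_\eps = \check{U}$ solves~\eqref{NLS} on $[0, T_\eps]$. Any other solution $\widetilde{\Psi}_\eps$ with the same datum defines a map $e_2 + F(\eps^{1/2} e^{-i t/\eps} \widetilde{\Psi}_\eps)$. This map solves~\eqref{LL} by Lemma~\ref{lem:frame}, and it lies in the class of Theorem~\ref{thm:Cauchy} with $\ell = k$, by~\eqref{composition} and~\eqref{LL}. Therefore it equals $m$, and $\widetilde{\Psi}_\eps = \Psi_\eps$.

For~\eqref{CS}, recall that $H^k$ is an algebra and that $K^2 T_\eps = 1/A$. For $A$ large, the Duhamel map is thus a contraction of the ball of radius $2 K$ in $\mathcal{C}^0([0, T_\eps], H^k)$. This gives the solution $\Psi$, whose uniqueness is classical~\cite{Ca}, and proves $(i)$.

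On $[0, T_\eps]$, we now have $\| \Psi_\eps \|_{H^k} + \| \Psi \|_{H^k} \leq C K$ and $\| \rho \|_{H^k} \leq C K^2$. Set $v := \Psi_\eps - \Psi$. Since $H^{k - 2}$ is an algebra,
$$\| \mathcal{R} \|_{H^{k - 2}} \leq C (K^3 + K^5), \quad \text{and} \quad \big\| |\Psi_\eps|^2 \Psi_\eps - |\Psi|^2 \Psi \big\|_{H^{k - 2}} \leq C K^2 \| v \|_{H^{k - 2}}.$$
We subtract~\eqref{CS} from~\eqref{consistency} and apply Duhamel's formula. As $e^{i t \Delta}$ is an isometry of $H^{k - 2}$, we get
$$\| v(t) \|_{H^{k - 2}} \leq \| v(0) \|_{H^{k - 2}} + C \eps (K^3 + K^5) T_\eps + C K^2 \int_0^t \| v(\tau) \|_{H^{k - 2}} \, d\tau.$$
Here $(K^3 + K^5) T_\eps = K (1 + K^2)/A \leq 2 K (1 + K^3)/A$. Gronwall's lemma gives~\eqref{error} for $A$ large enough.
\end{proof}

\section{Details of the proofs}
\label{sec:details}

\subsection{Proof of Lemma~\ref{lem:frame}}

Since $|n| = 1$, we have $1 - n_2 = |n - e_2|^2/2 = \eps \rho$. Consequently,
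\begin{equation}
\label{rho}
m_2 = 1 - \eps \rho, \qquad U_2 = - \eps^\frac{1}{2} \rho, \qquad |\Psi_\eps|^2 = 2 \rho - \eps \rho^2.
\end{equation}
As $m_1 e_1 + m_3 e_3 = m - m_2 e_2$, equation~\eqref{LL} reads
$$\partial_t m + m \times \Delta m = - \frac{m_2}{\eps} \, m \times e_2.$$
Rotations commute with the cross product, and the generator of the rotations $\check{a} \mapsto e^{i \theta} \check{a}$ around $e_2$ is $a \mapsto a \times e_2$. So~\eqref{LL} is equivalent to
$$\partial_t n + n \times \Delta n = \frac{1 - n_2}{\eps} \, n \times e_2 = \rho \, n \times e_2.$$
Dividing by $\eps^{1/2}$ gives~\eqref{eq:U}.

All three terms in~\eqref{eq:U} are orthogonal to $n$. When $n_2 > 0$, the second component of this equation therefore follows from the other two. For $c = a \times b$, we have $i \check{c} = a_2 \check{b} - b_2 \check{a}$. In view of~\eqref{rho}, these two components amount to
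$$i \partial_t \Psi_\eps + m_2 \Delta \Psi_\eps + \rho \Psi_\eps + \eps \Psi_\eps \Delta \rho = 0.$$
This is~\eqref{NLS}, because $\rho = |\Psi_\eps|^2/(1 + m_2)$ and $\nabla \rho = \Re(\overline{\Psi}_\eps \nabla \Psi_\eps)/m_2$. Substituting $m_2 = 1 - \eps \rho$ in the second term and $\rho = (|\Psi_\eps|^2 + \eps \rho^2)/2$ in the third gives~\eqref{consistency}. \qed

\subsection{Proof of Lemma~\ref{lem:exchange}}

Set $M := \| u \|_{H^k} \leq 1$. Fix $|\alpha| \leq k$ and let $w := \partial^\alpha u$. Since $n \times \Delta u = \sum_j \partial_j (n \times \partial_j n)$, an integration by parts and the Leibniz rule give
$$\int \partial^\alpha (n \times \Delta u) \cdot w = - \sum_{j = 1}^N \sum_{\beta \leq \alpha} \binom{\alpha}{\beta} \int \big( \partial^\beta n \times \partial^{\alpha - \beta} \partial_j n \big) \cdot \partial_j w.$$
The terms with $\beta = 0$ vanish, because $(n \times \partial_j w) \cdot \partial_j w = 0$. It remains to bound $\int (a \times b) \cdot \partial_j w$, where $a := \partial^\beta n$ and $b := \partial^{\alpha - \beta} \partial_j n$ are derivatives of positive orders, whose sum is at most $k + 1$.

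We say that an expression has \emph{type} $(r, d)$ if its components are linear combinations, with fixed coefficients, of products $\partial^{\gamma_1} n_{i_1} \cdots \partial^{\gamma_r} n_{i_r}$ in which every $\gamma_p$ is nonzero and $\sum_p |\gamma_p| \leq d$. In such a product, at most $d - r$ derivatives fall on $r$ components of $\nabla n$. By~\eqref{product} with $s = k - 1$,
\begin{equation}
\label{type}
\| P \|_{L^2} \leq C M^r \quad \text{if $P$ has type $(r, d)$ with } d - r \leq k - 1.
\end{equation}
For $\gamma \neq 0$, applying $\partial^\gamma$ to $|n|^2 = 1$ yields
$$n \cdot \partial^\gamma n = - \frac{1}{2} \sum_{\substack{\delta \leq \gamma \\ \delta \neq 0, \, \gamma}} \binom{\gamma}{\delta} \partial^\delta n \cdot \partial^{\gamma - \delta} n,$$
so that $n \cdot \partial^\gamma n$ has type $(2, |\gamma|)$. Thus $n \cdot \partial_j w$ has type $(2, k + 1)$, as does $a \times b$. Moreover,
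$$X := n \times (a \times b) = (n \cdot b) \, a - (n \cdot a) \, b$$
has type $(3, k + 1)$, and hence $\nabla X$ has type $(3, k + 2)$. By~\eqref{type},
$$\| a \times b \|_{L^2} + \| n \cdot \partial_j w \|_{L^2} \leq C M^2, \quad \text{and} \quad \| X \|_{H^1} \leq C M^3.$$

We now split $a \times b = (n \cdot (a \times b)) \, n + X \times n$ into its normal and tangential parts, and we integrate the second part by parts:
$$\int (a \times b) \cdot \partial_j w = \int \big( n \cdot (a \times b) \big) (n \cdot \partial_j w) - \int \partial_j (X \times n) \cdot w.$$
Since $\| w \|_{L^2} \leq M$, $|n| = 1$ and $\| \nabla n \|_{L^\infty} \leq C M \leq C$, the Cauchy-Schwarz inequality bounds both integrals by $C M^4$. Summing over $\alpha$, $\beta$ and $j$ proves the lemma. \qed

\subsection{Proof of Proposition~\ref{prop:bound}}

For $A$ large, \eqref{hyp} and the Sobolev embedding give $\eps^{1/2} \| \Psi_\eps^0 \|_{L^\infty} \leq 1/2$. By~\eqref{composition}, we then have $m^0 - e_2 \in H^{k + 2}$ and $\| U(0) \|_{H^k} \leq B K$, where $B$ depends only on $k$. Let $m$ be the solution given by Theorem~\ref{thm:Cauchy} with $\ell = k + 2$. On compact subintervals of $[0, T_{\max})$, the derivatives $\partial_t m$ and $\nabla m$ are bounded in $H^k$ and $H^{k + 1}$ respectively. On these intervals, $U$ is therefore Lipschitz with values in $H^k$, and bounded in $H^{k + 2}$.

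Set $y := \| U \|_{H^k}^2$ and $u := \eps^{1/2} U$. By~\eqref{eq:U}, Lemma~\ref{lem:exchange} and the algebra property of $H^k$,
$$y' = - \frac{2}{\eps} \langle n \times \Delta u, u \rangle_{H^k} + \big\langle |U|^2 \, U \times e_2, U \big\rangle_{H^k} \leq C \eps y^2 + C y^2 \leq C_1 y^2$$
at almost every time at which $\eps y \leq 1$. Here $C_1$ depends only on $k$.

Take $A \geq \max \{ 2 B, 16 C_1 B^2 \}$. Suppose that $t \in [0, T_\eps] \cap [0, T_{\max})$ and that $y \leq 4 B^2 K^2$ on $[0, t]$. Then $\eps y \leq 4 B^2/A^2 \leq 1$ on $[0, t]$, and so
$$y(t) \leq B^2 K^2 + 16 C_1 B^4 K^4 T_\eps \leq 2 B^2 K^2.$$
By continuity, $\| U \|_{H^k} \leq 2 B K$ on all of $[0, T_\eps] \cap [0, T_{\max})$. On this interval, the Sobolev embedding gives
$$\| \nabla m \|_{L^\infty} + \| 1 - m_2 \|_{L^\infty} \leq C \eps^\frac{1}{2} \| U \|_{H^k} \leq \frac{2 B C}{A} \leq \frac{1}{2},$$
once $A$ is large enough. Hence $m_2 \geq 1/2$, and the blow-up criterion in Theorem~\ref{thm:Cauchy} shows that $T_{\max} > T_\eps$. \qed

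\end{document}
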